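\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\pc}{p_{\mathrm c}}
\newcommand{\ps}{p_{n,k,t}^*}
\newcommand{\Gam}{\Gamma_\delta}
\newcommand{\Cd}{C_\delta}
\newcommand{\Fb}{\overline F}
\newcommand{\eps}{\varepsilon}

\title[A short proof for binomial top-$t$ selection]{A Short Proof of the Least-Favorable Location Theorem for Binomial Top-$t$ Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Run $n$ trials on each of $k$ independent Bernoulli populations and keep the $t$ highest counts, resolving ties at random. Let $t$ of the success probabilities equal $p+\delta$ and the rest equal $p$. Wu and Chen showed that, for large $n$, the probability of correct selection has a single minimizer $\ps$. It equals $\pc=(1-\delta)/2$ if $k=2t$, and otherwise
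\[
 \ps-\pc=(k-2t)\Cd n^{-1/2}e^{-n\Gam}\{1+o(1)\}.
\]
We give a short elementary proof of this theorem, including the explicit constants. Differentiating before making any approximation yields an exact equation $p=\pc+\Phi_n(p)$ for the critical points. One binomial sum evaluates $\Phi_n(\pc)$, and positivity of coefficients then shows that $\Phi_n'$ tends to zero near $\pc$. Uniqueness, centering and the displacement follow together from the mean-value theorem. The only limit theorems used are Stirling's formula and the de~Moivre--Laplace theorem.
\end{abstract}

\maketitle

\section{Introduction}

A fixed-sample selection rule is calibrated at a least-favorable configuration, where its probability of correct selection (PCS) is smallest. In binomial top-$t$ selection, each of $k$ Bernoulli populations is sampled $n$ times, the $t$ highest counts are kept, and ties are resolved uniformly at random. Suppose that the $t$ best success probabilities exceed all the others by at least $\delta$. By monotonicity~\cite{Bofinger1976}, the smallest PCS is then
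\[
 \min_{0\le p\le1-\delta}P_n(p),
\]
where $P_n(p)$ is the PCS with $t$ populations at level $p+\delta$ and $k-t$ at level $p$. The question is where this minimum is attained.

The natural guess is $\pc=(1-\delta)/2$, which places the two levels symmetrically about $1/2$. Sobel and Huyett~\cite{SobelHuyett1957} found this location as a large-sample limit for $t=1$, and it reappears in the large-deviation analysis of Glynn and Juneja~\cite{GlynnJuneja2004}. Eaton and Gleser~\cite{EatonGleser1989} showed that it is exact for $k=2$ once $n\ge\max\{4,\delta^{-1}\}$. The general case is due to Wu and Chen~\cite{WuChen2026}. They proved that for large $n$ the minimizer is unique, that it equals $\pc$ if $k=2t$, and that otherwise it misses $\pc$ by an explicit, exponentially small amount. We know of no earlier proof of this theorem other than theirs.

Their argument, which builds on an idea of Shi, Peng, and Tuffin~\cite{ShiPengTuffin2024}, expands $1-P_n$ by inclusion--exclusion over bipartite graphs of misrankings. The leading graphs are evaluated by a multivariate sharp large-deviation expansion, proved by Fourier inversion uniformly in $p$ and through two derivatives. The other graphs are excluded by classifying their relative-entropy rates. Uniqueness is then obtained from separate estimates inside and outside a window of radius $1/n$.

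Our proof needs none of these steps. It starts from the exact identity
\begin{equation}
 P_n'(p)=t(k-t)\,\delta n\,N_n(p)\,\{p-\pc-\Phi_n(p)\},
 \label{eq:identity}
\end{equation}
where $N_n$ is a positive polynomial and $\Phi_n$ is a one-dimensional integral. Since the differentiation has already been done, no asymptotic expansion has to be differentiated, and sharp asymptotics are needed at the single point $\pc$. There $\Phi_n$ is exponentially small. A crude bound on logarithmic derivatives then gives $\Phi_n'\to0$ on a fixed interval around $\pc$. Hence this interval contains at most one critical point, and its displacement from $\pc$ is $\Phi_n(\pc)\{1+o(1)\}$.

Several ingredients come from earlier work. From Wu and Chen we take the success--failure symmetry and the use of a union bound to confine the minimizers. For $k=2$, where $\Phi_n=0$, identity \eqref{eq:identity} is equivalent to a formula in \cite[Appendix~A.2]{WuChen2026}. Spreading each count over a unit interval is a classical device, which to our recollection already appears as the ``continuous binomial'' of~\cite{SobelHuyett1957}. Differentiating a PCS integral in a common parameter is familiar from subset selection; see Gupta and Panchapakesan~\cite{GuptaPanchapakesan1972}. The calculation at $\pc$ is an elementary case of exponential tilting, as in Bahadur and Ranga Rao~\cite{BahadurRao1960}. Our contribution is the fixed-point form \eqref{eq:identity} for all $k,t$ and the argument built on it.

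Section~\ref{sec:problem} states the theorem. Section~\ref{sec:fixed} derives \eqref{eq:identity} and estimates $\Phi_n$, Section~\ref{sec:proof} completes the proof, and Section~\ref{sec:conclusion} relates it to the graph expansion. Appendix~\ref{app:sum} evaluates the binomial sum that produces the constants.

\section{Problem and main result}\label{sec:problem}

\subsection{The two-level model}

Throughout, $1\le t<k$ and $\delta\in(0,1)$ are fixed, and implied constants depend only on them. Put $s=k-t$ and, for $p\in[0,1-\delta]$, put $q=p+\delta$. Let $X\sim\Bin(n,p)$, $Y\sim\Bin(n,q)$ and $U,V\sim\mathrm{Unif}(0,1)$ be independent. We call $X+U$ a \emph{low score} and $Y+V$ a \emph{high score}. Adding the uniform variables preserves strict inequalities between counts and orders tied counts uniformly at random. Therefore
\[
 P_n(p)=\Pp\Bigl(\max_{1\le i\le s}\widetilde X_i<\min_{1\le i\le t}\widetilde Y_i\Bigr),
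\]
where the $\widetilde X_i$ are low scores, the $\widetilde Y_i$ are high scores, and all are independent. Conditioning on the counts shows that $P_n$ is a polynomial, so it attains its minimum on $[0,1-\delta]$.

\subsection{Main result}

Set $\tau=\{(1-\delta)/(1+\delta)\}^{1/3}\in(0,1)$ and
\[
 \Gam=\log\frac{4(1-\tau+\tau^2)}{(1+\tau)^2},
 \qquad
 \Cd=\frac{\tau^2}{3\sqrt{3\pi}\,(1+\tau)^2(1-\tau+\tau^2)}.
\]
Clearly $\Cd>0$, and $\Gam>0$ because $4(1-\tau+\tau^2)-(1+\tau)^2=3(1-\tau)^2$.

\begin{theorem}[{Wu and Chen \cite[Theorem~2.3]{WuChen2026}}]\label{thm:main}
There is $n_0=n_0(k,t,\delta)$ such that, for $n\ge n_0$, the function $P_n$ has exactly one minimizer $\ps$ on $[0,1-\delta]$. If $k=2t$, then $\ps=\pc$ for all $n\ge n_0$. If $k\ne2t$, then
\begin{equation}
 \ps=\pc+(k-2t)\Cd n^{-1/2}e^{-n\Gam}\{1+o(1)\}.
 \label{eq:main}
\end{equation}
In particular, $\ps-\pc$ eventually has the sign of $k-2t$, and $n^M|\ps-\pc|\to0$ for every $M>0$.
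\end{theorem}

\section{The fixed-point equation}\label{sec:fixed}

Let $n\ge2$ and $0<p<1-\delta$. Write a score as $x=j+u$, with $j\in\{0,\ldots,n\}$ and $0<u<1$. An integral without limits means $\int_0^{n+1}dx=\sum_j\int_0^1du$. Let $f$ and $F$ be the density and distribution function of a low score, let $g$ and $G$ be those of a high score, and put $\Fb=1-F$. With $A=pq$ and $B=(1-p)(1-q)$, we have
\[
 fg=\binom nj^2A^jB^{n-j},
 \qquad
 A-B=2(p-\pc).
\]
Define two further functions of $x$ and $p$ by
\[
 h=\frac{u(n-j)}{nB}-\frac{(1-u)j}{nA},
 \qquad
 R=1-F^{s-1}(1-G)^{t-1}.
\]
Thus $R$ is the probability that, among $s-1$ low and $t-1$ high scores, some low score lies above $x$ or some high score lies below $x$. Finally, set
\[
 N_n(p)=\sum_{j=1}^{n-1}\binom{n-1}{j-1}\binom{n-1}{j}A^{j-1}B^{n-1-j}>0,
 \qquad
 \Phi_n(p)=\frac1{N_n(p)}\int fgRh.
\]

\begin{proposition}[Exact derivative]\label{prop:derivative}
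For $n\ge2$ and $0<p<1-\delta$,
\[
 P_n'(p)=st\,\delta n\int fg(1-R)h
 =st\,\delta n\,N_n(p)\{p-\pc-\Phi_n(p)\}.
\]
\end{proposition}

\begin{proof}
Treat $p$ and $q$ as separate variables for the moment. Conditioning on the smallest high score, or on the largest low score, gives
\begin{equation}
 P_n=t\int F^s(1-G)^{t-1}g=s\int F^{s-1}(1-G)^tf.
 \label{eq:two-forms}
\end{equation}
We have $\Fb=(1-u)\Pp(X\ge j)+u\Pp(X\ge j+1)$, and these two binomial tails have $p$-derivatives $jf/p$ and $(n-j)f/(1-p)$. The same holds for $Y$, so
\[
 \partial_pF=-f\,v(p),\qquad \partial_qG=-g\,v(q),
 \qquad\text{where}\quad
 v(y)=\frac{(1-u)j}{y}+\frac{u(n-j)}{1-y}.
\]
Differentiate the first form in \eqref{eq:two-forms} in $p$ and the second in $q$. Their sum is the derivative along $q=p+\delta$:
\[
 P_n'(p)=st\int fg(1-R)\{v(q)-v(p)\}.
\]
Since $v(q)-v(p)=\delta nh$, this is the first equality.

For the second, we must show that $\int fgh=(p-\pc)N_n(p)$. Put $c_j=\binom{n-1}j$, with $c_{-1}=c_n=0$. Integrating in $u$, shifting the index in the negative terms, and using Pascal's rule gives
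\begin{align*}
 \int fgh
 &=\frac12\sum_{j=0}^n\binom nj\bigl(c_jA^jB^{n-1-j}-c_{j-1}A^{j-1}B^{n-j}\bigr)\\
 &=\frac12\sum_{j=0}^{n-1}c_j(c_{j-1}-c_{j+1})A^jB^{n-1-j}
 =\frac{A-B}2\,N_n(p).\qedhere
\end{align*}
\end{proof}

The interior critical points of $P_n$ are therefore the solutions of $p=\pc+\Phi_n(p)$. To locate them we need the value $\Phi_n(\pc)$ and a rough bound on $\Phi_n'$.

\subsection{The value at the center}

At $p=\pc$ we have $q=1-p$ and $A=B=a$, where $a=(1-\delta^2)/4$. Hence, with Vandermonde's identity for $N_n$,
\begin{equation}
 fg=a^n\binom nj^2,
 \qquad
 h=\frac{u-j/n}{a},
 \qquad
 N_n=a^{n-2}\binom{2n-2}{n}.
 \label{eq:center}
\end{equation}
Put $\eps_n=n^{-1/2}e^{-n\Gam}$. The next lemma is the only sharp asymptotic calculation in the proof. It does not involve $k$ or $t$, and is proved in Appendix~\ref{app:sum}.

\begin{lemma}[Central binomial sum]\label{lem:sum}
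At $p=\pc$,
\[
 \int fg\Fb=O(\eps_nN_n),
 \qquad
 \int fg\Fb^2=o(\eps_nN_n),
 \qquad
 \int fg\Fb h=\{\Cd+o(1)\}\eps_nN_n.
\]
\end{lemma}

Symmetry now supplies the factor $k-2t$. Let $\mu_n$ be the value of $N_n^{-1}\int fgR$ at $p=\pc$.

\begin{lemma}[Central value]\label{lem:center}
We have
\[
 \Phi_n(\pc)=\{(k-2t)\Cd+o(1)\}\eps_n,
 \qquad
 \mu_n=O(\eps_n).
\]
If $k=2t$, then $\Phi_n(\pc)=0$ for every $n\ge2$.
\end{lemma}

\begin{proof}
At $p=\pc$, the reflection $x\mapsto n+1-x$ sends $(j,u)$ to $(n-j,1-u)$ and exchanges the laws of the low and high scores. It therefore preserves $fg$ and exchanges $\Fb$ with $G$. By \eqref{eq:center}, it also changes the sign of $h$. If $s=t$, it preserves $R$, and so $\int fgRh=0$.

In general, expanding the polynomial $R=1-(1-\Fb)^{s-1}(1-G)^{t-1}$ gives
\[
 R=(s-1)\Fb+(t-1)G+O(\Fb^2+G^2),
\]
uniformly in $n$ and $x$, because $\Fb,G\in[0,1]$. Reflecting the terms that contain $G$ and using $|h|\le1/a$, we obtain
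\[
 \int fgRh=(s-t)\int fg\Fb h+O\Bigl(\int fg\Fb^2\Bigr),
 \qquad
 \int fgR=O\Bigl(\int fg\Fb\Bigr).
\]
Since $s-t=k-2t$, Lemma~\ref{lem:sum} completes the proof.
\end{proof}

\subsection{Contraction near the center}

The derivative of $\Phi_n$ near $\pc$ is controlled by the single number $\mu_n$.

\begin{lemma}[Derivative bound]\label{lem:flat}
There is a constant $L>0$, independent of $n$, such that
\[
 |\Phi_n'(p)|\le Ln\,e^{Ln|p-\pc|}\mu_n
 \qquad(|p-\pc|\le\pc/2).
\]
\end{lemma}

\begin{proof}
On this interval each of $p$, $1-p$, $q$, $1-q$ is at least $\pc/2$. So if $w$ is a polynomial of degree at most $d$ in these four quantities, with nonnegative coefficients, termwise differentiation gives $|w'(p)|\le(2d/\pc)\,w(p)$.

The function $N_n$ is such a polynomial, with $d=2n$. For fixed $x$, so is $fgR$, with $d=kn$. Indeed, $R$ is the probability of an event determined by $k-2$ scores, and its conditional probability given their counts does not depend on $p$. Thus $\psi=fgR/N_n$ satisfies $|\psi'(p)|\le L_0n\psi(p)$ with $L_0=2(k+2)/\pc$, and consequently
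\[
 0\le\psi(p)\le e^{L_0n|p-\pc|}\psi(\pc).
\]
On the same interval, $h$ and its $p$-derivative $h'$ are bounded uniformly in $n$ and $x$. The claim follows from $\Phi_n'=\int(\psi'h+\psi h')$ and $\int\psi(\pc)=\mu_n$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

It remains to place the global minimizers in an interval on which $\Phi_n$ is a contraction. A Chernoff bound suffices.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $I=(\pc-r,\pc+r)$, where $r=\min\{\pc/2,\Gam/(2L)\}$. By Lemmas~\ref{lem:center} and~\ref{lem:flat},
\begin{equation}
 \sup_{p\in I}|\Phi_n'(p)|=O(n^{1/2}e^{-n\Gam/2})\longrightarrow0.
 \label{eq:contraction}
\end{equation}

For $0<p<1-\delta$, put $\theta=\{q(1-p)/(p(1-q))\}^{1/2}>1$. The union bound and Markov's inequality give
\[
 1-P_n(p)\le st\,\Pp(X\ge Y)\le st\,\Ee\,\theta^{X-Y}=st\,\beta(p)^n,
\]
where
\[
 \beta(p)=\bigl(\sqrt A+\sqrt B\bigr)^2
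 =1-\delta^2-\Bigl(\sqrt{p(1-p)}-\sqrt{q(1-q)}\Bigr)^2.
\]
The bound $1-P_n\le st\beta^n$ extends to the endpoints by continuity. The last square vanishes only at $\pc$, so the maximum of $\beta$ on the compact set $[0,1-\delta]\setminus I$ is less than $1-\delta^2$. On the other hand, a tie between a given low count and a given high count forces an error with probability at least $1/2$. By \eqref{eq:center},
\[
 1-P_n(\pc)\ge\frac12\Pp(X=Y)=\frac12\binom{2n}na^n\ge\frac{(1-\delta^2)^n}{4n+2}.
\]
For large $n$, every minimizer of $P_n$ therefore lies in $I\subset(0,1-\delta)$. By Proposition~\ref{prop:derivative}, it solves $p-\Phi_n(p)=\pc$.

By \eqref{eq:contraction}, the function $p-\Phi_n(p)$ is strictly increasing on $I$ for large $n$, so the minimizer $\ps$ is unique. The mean-value theorem gives $\xi_n$ between $\pc$ and $\ps$ with
\begin{equation}
 \ps-\pc=\Phi_n(\ps)=\Phi_n(\pc)+\Phi_n'(\xi_n)(\ps-\pc).
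 \label{eq:mvt}
\end{equation}
Hence $\ps-\pc=\Phi_n(\pc)/\{1-\Phi_n'(\xi_n)\}$, where the denominator tends to $1$. By Lemma~\ref{lem:center}, this quotient is exactly zero when $k=2t$, and it gives \eqref{eq:main} when $k\ne2t$. The last two assertions of the theorem follow from $\Cd>0$ and $\Gam>0$.
\end{proof}

The same equation shows that one fixed-point step from the center is accurate on a smaller exponential scale.

\begin{corollary}[One-step approximation]\label{cor:one-step}
As $n\to\infty$,
\[
 \ps=\pc+\Phi_n(\pc)+O(e^{-2n\Gam}).
\]
\end{corollary}

\begin{proof}
Since $|\xi_n-\pc|\le|\ps-\pc|=O(\eps_n)$, Lemmas~\ref{lem:center} and~\ref{lem:flat} give $\Phi_n'(\xi_n)=O(n\eps_n)$. The last term in \eqref{eq:mvt} is therefore $O(n\eps_n^2)=O(e^{-2n\Gam})$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For large $n$, the least-favorable location is the only fixed point of $p\mapsto\pc+\Phi_n(p)$ near the center. This description agrees with the mechanism found by Wu and Chen. The derivatives of their single-edge and high-centered-wedge probabilities are $-\delta n\int fgh$ and $-2\delta n\int fg\Fb h$, respectively, as one sees from Proposition~\ref{prop:derivative} with $t=1$ and $k=2,3$. The first contains the exact factor $p-\pc$, which is why no estimate of $P_n''$ is needed. All graphs other than edges and wedges are collected in the remainder $O(\Fb^2+G^2)$, which the law of large numbers shows to be negligible.

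\appendix

\section{The binomial sum at the center}\label{app:sum}

We use the local de~Moivre--Laplace theorem in the following standard form \cite[Section~XV.5]{Feller1971}. Fix $z\in(0,1)$, let $J\sim\Bin(n,z)$, and write $b_j=\Pp(J=j)$ for $j\in\mathbb Z$ and $\sigma^2=nz(1-z)$. If $\varphi$ is the standard normal density, then
\[
 \sup_{j\in\mathbb Z}\Bigl|\sigma b_j-\varphi\Bigl(\frac{j-nz}\sigma\Bigr)\Bigr|\longrightarrow0.
\]
In particular, $\max_jb_j=O(n^{-1/2})$. Since $\varphi$ is bounded and uniformly continuous, we also have $\sigma^2b_jb_{j+m}=\varphi((j-nz)/\sigma)^2+o(1)$ uniformly in $j$, for each fixed $m\ge0$. Averaging this against $b_j$ and using the asymptotic normality of $(J-nz)/\sigma$ gives
\begin{equation}
 n\sum_jb_j^2b_{j+m}\longrightarrow
 \frac1{z(1-z)}\int_{-\infty}^{\infty}\varphi(y)^3\,dy
 =\frac1{2\pi\sqrt3\,z(1-z)}.
 \label{eq:cubes}
\end{equation}
The left side is at most $n\max_jb_j^2$, so it is bounded uniformly in $n$ and $m$.

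\begin{proof}[Proof of Lemma~\ref{lem:sum}]
Take $z=\tau/(1+\tau)$, and let $J$ be independent of $X$. Since $\pc=\tau^3/(1+\tau^3)$, we have $z>\pc$ and
\[
 b_j=\binom nj\frac{\tau^j}{(1+\tau)^n},
 \qquad
 \Pp(X=j)=\binom nj\frac{\tau^{3j}}{(1+\tau^3)^n},
 \qquad
 \frac{(1+\tau)^3}{1+\tau^3}=4e^{-\Gam}.
\]
These formulas give the exact identity
\[
 \binom nj^2\Pp(X=j+m)=4^ne^{-n\Gam}\tau^{2m}b_j^2b_{j+m}.
\]
Now $\Fb=\sum_{m\ge0}\Pp(X=j+m)-u\Pp(X=j)$. Hence, by \eqref{eq:center},
\begin{equation}
 \frac{fg\Fb}{\eps_nN_n}
 =d_n\,n\,b_j^2\Bigl(\sum_{m\ge0}\tau^{2m}b_{j+m}-ub_j\Bigr),
 \qquad
 d_n=\frac{4^na^2}{\sqrt n\,\binom{2n-2}n},
 \label{eq:tilt}
\end{equation}
and $d_n\to4a^2\sqrt\pi$ by Stirling's formula.

Because $\max_ib_i=O(n^{-1/2})$, the nonnegative function in \eqref{eq:tilt} is $O(b_j)$, uniformly in $n$ and $x$. Integrating proves the first assertion. Since $\Fb\le\Pp(X\ge j)$, the same bound gives
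\[
 \frac1{\eps_nN_n}\int fg\Fb^2=O\bigl(\Pp(X\ge J)\bigr).
\]
This tends to zero because $X/n\to\pc$ and $J/n\to z>\pc$ in probability, which proves the second assertion.

For the third, multiply \eqref{eq:tilt} by $h=(u-j/n)/a$ and integrate. Replacing $j/n$ by $z$ changes the result by $O(\Ee|J/n-z|)=o(1)$. After this replacement, \eqref{eq:cubes} and dominated convergence in $m$ give
\[
 \frac1{\eps_nN_n}\int fg\Fb h\longrightarrow
 \frac{4a\sqrt\pi}{2\pi\sqrt3\,z(1-z)}
 \int_0^1(u-z)\Bigl(\frac1{1-\tau^2}-u\Bigr)du.
\]
The last integral equals
\[
 \Bigl(\frac12-z\Bigr)\Bigl(\frac1{1-\tau^2}-\frac12\Bigr)-\frac1{12}
 =\frac{1+\tau^2}{4(1+\tau)^2}-\frac1{12}
 =\frac{1-\tau+\tau^2}{6(1+\tau)^2}.
\]
Since $z(1-z)=\tau/(1+\tau)^2$ and $a=\tau^3/\{(1+\tau)(1-\tau+\tau^2)\}^2$, the limit is
\[
 \frac{a(1-\tau+\tau^2)}{3\sqrt{3\pi}\,\tau}=\Cd.\qedhere
\]
\end{proof}

\end{document}
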